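\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tp}{\theta^{\dagger}}
\newcommand{\pto}{\xrightarrow{\ \mathbb{P}\ }}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Parameter Inference for Highly Degenerate Diffusions:\\
A Short Proof of Consistency and Asymptotic Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider ergodic Stochastic Differential Equations (SDEs) in which the noise must pass through two layers of drift to reach all coordinates. Iguchi, Beskos and Graham showed that a locally Gaussian contrast for this class yields a consistent and asymptotically normal estimator from high-frequency, complete observations, with four different rates of convergence. Their argument treats the parameter blocks in turn, establishes intermediate rates, and then computes the limit of the Hessian block by block. We give a short, self-contained proof that needs neither intermediate rates nor the Hessian of the contrast. One triangular matrix describes both the mean and the covariance of the scheme. Consistency follows from one lower bound and one exact identity, and asymptotic normality from a first-order expansion of the residuals. The conditions on the step-size are unchanged, and the proof of consistency also covers models with a singular information matrix.
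\end{abstract}

\section{Introduction}\label{sec:intro}

This work concerns the asymptotic theory of contrast estimators for hypo-elliptic diffusions. Over a short time step, the coordinates of such a process fluctuate on different scales. Its parameters are therefore estimated at different rates, and a normalisation of the contrast that suits one parameter makes the terms associated with another diverge. We show that, for the class studied by \citet{IBG}, these divergent terms do not have to be tracked.

\subsection{The Class of Diffusion Models}

Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $\{\mathcal F_t\}_{t\ge0}$, and split the state as $x=(x_1,x_2,x_3)\in\R^{N_1}\times\R^{N_2}\times\R^{N_3}=\R^N$. The \emph{highly degenerate} class consists of the SDEs
\begin{equation}\tag{Hypo-II}\label{eq:sde}
\begin{aligned}
dX_{1,t}&=b_1(X_{1,t},X_{2,t},\beta_1)\,dt;\\
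dX_{2,t}&=b_2(X_t,\beta_2)\,dt;\\
dX_{3,t}&=b_3(X_t,\beta_3)\,dt+V(X_t,\sigma)\,dW_t .
\end{aligned}
\end{equation}
The parameter $\theta=(\beta_1,\beta_2,\beta_3,\sigma)$ ranges over a compact product set $\Theta=\Theta_{\beta_1}\times\Theta_{\beta_2}\times\Theta_{\beta_3}\times\Theta_\sigma\subset\R^q$, whose interior contains the true value $\tp$. Our blocks $1,2,3$ are called $S_1,S_2,R$ in \citet{IBG}. The main example of this structure is the Markovian form of the generalised Langevin equation, where the blocks are position, momentum and an auxiliary memory variable. We observe $X_{t_i}$ at times $t_i=ih$, $0\le i\le n$, with step-size $h=\Delta_n\in(0,1]$.

\subsection{Related Works and Objectives}

For elliptic SDEs, a standard reference on Gaussian contrasts is \citet{Kessler}. For SDEs with a single smooth block, \citet{DS} analysed separate contrasts for the smooth and rough coordinates, and \citet{GY20,GY21} a joint one. \citet{UYY} treat adaptive estimators for that class under $nh^p\to0$. Both \citet{GY20} and \citet{UYY} assume quadratic lower bounds on the limiting contrasts. For second-order SDEs, \citet{PSD} split a pseudo-likelihood into a rough part and a smooth-given-rough part. This is the two-block counterpart of the covariance factorisation used below.

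The two theorems proved here are due to \citet{IBG}. The only other treatment of \eqref{eq:sde} that we know of is \citet{IB}, where correction terms are added to the contrast to relax the condition on the step-size. The proof in \citet{IBG} runs through fourteen lemmas. It establishes, in order, consistency for $\beta_1$, a rate for $\beta_1$, consistency for $\beta_2$, a rate for $\beta_2$, consistency for $\sigma$ and consistency for $\beta_3$. The two rates, together with several cancellations among the blocks of the inverse covariance, are then used to find the limit of the Hessian.

We instead regard the problem as a non-linear regression with martingale errors, in the spirit of \citet{Wu}, \citet{vdG} and \citet{PR}. The general tools are classical, namely Kolmogorov's chaining \citep[Section~2.2]{vdVW} and the comparison of a minimiser with that of an approximating quadratic \citep[Chapter~VII]{Pollard}. Our contributions are as follows.
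\begin{enumerate}[label=(\roman*)]
\item We show that the same unit triangular matrix factorises the covariance of the scheme and carries the drift into its mean (Proposition~\ref{prop:U}). This replaces all calculations with the blocks of the inverse covariance.
\item We use the sign of the divergent part of the contrast. A large error in the mean increases the contrast, so it can be damped in a lower bound. This gives consistency for $\beta_1$, $\beta_2$ and $\sigma$ simultaneously.
\item We show that $\beta_3$ enters exactly as in the Euler--Maruyama contrast of the rough block, so its consistency requires no information on the other estimators. The underlying cancellation appears, with a remainder term, in \citet[Appendix~A.2]{IBG}.
\item We expand the residuals to first order, rather than the contrast to second order. Consistency alone then suffices for the central limit theorem.
\end{enumerate}
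Table~\ref{tab} compares the two arguments. Section~\ref{sec:hypo} states the hypo-ellipticity condition, Section~\ref{sec:scheme} describes the scheme, Section~\ref{sec:main} states the theorems and Section~\ref{sec:end} concludes. The proofs are given in the Appendix. Beyond It\^o calculus, they rely only on the Burkholder--Davis--Gundy inequalities and the martingale central limit theorem.

\begin{table}[ht]
\centering
\caption{Ingredients of the two proofs.}\label{tab}
\smallskip
\begin{tabular}{lcc}
\toprule
 & \citet{IBG} & This paper\\
\midrule
Consistency & six successive stages & two independent steps\\
Intermediate rates & for $\beta_1$ and $\beta_2$ & none\\
Hessian of the contrast & block by block & not used\\
Lemmas & fourteen & three\\
\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Notation.}
We write $b=(b_1,b_2,b_3)$, denote Jacobian matrices by $\partial_x$, $\partial_\theta$, etc., and set $\partial_j=\partial/\partial\theta_j$. The generator under $\theta$, applied coordinate-wise, is
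\[
\cL\varphi=(\partial_x\varphi)\,b+\tfrac12\tr\bigl(VV^\top\partial^2_{x_3}\varphi\bigr).
\]
A dagger indicates evaluation at $\tp$, and all probabilities refer to the true model. Constants $C,c>0$ do not depend on $n,h,i,x,\theta$ and may change between lines. With $\langle x\rangle=1+|x|$, let $\cP$ be the class of continuous (scalar, vector or matrix) functions on $\R^N\times\Theta$ such that
\[
|f(x,\theta)|\le C\langle x\rangle^C,\qquad
|f(x,\theta)-f(x,\theta')|\le C\langle x\rangle^C|\theta-\theta'|.
\]
For a function that also depends on $h$, we write $f=\cO(h^r)$ if $h^{-r}f\in\cP$ with a constant independent of $h$.

\section{Hypo-Elliptic SDEs}\label{sec:hypo}

Let $V^{j}$ be the $j$-th column of $V$, and let $[F,G]=(\partial_xG)F-(\partial_xF)G$ be the Lie bracket. For $1\le j\le d$, define
\[
F_j^{0}=(0,0,V^{j}),\qquad F_j^{r+1}=[\tilde b,F_j^{r}],\qquad
\text{where}\quad \tilde b=b-\tfrac12\sum_{l=1}^d(\partial_xF_l^{0})F_l^{0}
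\]
is the Stratonovich drift. The uniform H\"ormander condition imposed by \citet{IBG} on \eqref{eq:sde} can be written as follows.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} There is $c>0$ such that, for $k=1,2,3$, all $(x,\theta)$ and all $z=(z_1,z_2,z_3)\in\R^N$ with $z_l=0$ for $l<k$,
\[
\sum_{r=0}^{3-k}\sum_{j=1}^d\bigl(z^\top F_j^{r}(x,\theta)\bigr)^2\ge c|z|^2 .
\]
\end{enumerate}
The noise reaches block $k$ through the matrix $g_k$, where
\[
A=\partial_{x_2}b_1,\quad B=\partial_{x_3}b_2,\qquad
g_1=ABV,\quad g_2=BV,\quad g_3=V,\qquad a_k=g_kg_k^\top .
\]
We use \ref{C1} only to show that $a_1,a_2,a_3$ are uniformly positive definite.

\section{Time-Discretisation of Hypo-Elliptic SDEs}\label{sec:scheme}

The locally Gaussian scheme of \citet{IBG} approximates the law of $X_{t+h}$ given $X_t=x$ by $\mathcal N(\mu,D\Sigma D)$. Here $D=\diag(h^{5/2}I,h^{3/2}I,h^{1/2}I)$, and the blocks of $\mu=\mu(x,\theta)$ and $\Sigma=\Sigma(x,\theta)$ are
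\begin{equation}\label{eq:scheme}
\mu_k=x_k+\sum_{j=1}^{4-k}\frac{h^j}{j!}\,\cL^{j-1}b_k,\qquad
\Sigma_{kl}=c_{kl}\,g_kg_l^\top,\qquad
(c_{kl})=\begin{bmatrix}1/20&1/8&1/6\\ 1/8&1/3&1/2\\ 1/6&1/2&1\end{bmatrix}.
\end{equation}
Note that $c_{kl}=\int_0^1w_kw_l\,ds$ for $w_k(s)=(1-s)^{3-k}/(3-k)!$. We introduce the matrix
\[
U=\bigl[\,U_1\ \ U_2\ \ U_3\,\bigr]=
\begin{bmatrix}I&\tfrac12A&\tfrac16AB\\[2pt] 0&I&\tfrac12B\\[2pt] 0&0&I\end{bmatrix}.
\]
Its block column $U_k$ depends on $\theta$ only through those $\beta_l$ with $l<k$.

\begin{proposition}\label{prop:U}
Assume that $b$ and $V$ are smooth in $x$ and that \ref{C1} holds. Then $a_k\ge cI$ on $\R^N\times\Theta$ for $k=1,2,3$, and
\begin{align}
\Sigma&=U\,\diag\bigl(\tfrac1{720}a_1,\ \tfrac1{12}a_2,\ a_3\bigr)\,U^\top;\label{eq:cov}\\
D^{-1}(\mu-x)&=\sum_{k=1}^3h^{k-5/2}\,U_kb_k+h^{-1/2}v(x,\beta_1)+h^{1/2}\tilde v(x,\beta_1,\beta_2,\sigma),\label{eq:mean}
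\end{align}
where $v,\tilde v$ are polynomials in $b$, $V$ and their $x$-derivatives. In particular, $\inf_{x,\theta}\det\Sigma>0$.
\end{proposition}

\noindent See Appendix~\ref{app:prop} for the proof.

\begin{remark}\label{rem:bern}
The constants in \eqref{eq:cov} have a simple origin. The matrix $U^{-1}$ maps the block column $(\frac12s^2AB,\ sB,\ I)$ to $(\frac12(s^2-s+\frac16)AB,\ (s-\frac12)B,\ I)$. The three scalar factors are the Bernoulli polynomials of degrees $2,1,0$, divided by $2!,1!,0!$. They are orthogonal on $[0,1]$, with squared norms $\frac1{720},\frac1{12},1$.
\end{remark}

\section{Parameter Inference for Class (Hypo-II)}\label{sec:main}

\subsection{Contrast Estimator}

Set $\Lambda=\Sigma^{-1}$ and $m_i(\theta)=D^{-1}\bigl(X_{t_i}-\mu(X_{t_{i-1}},\theta)\bigr)$. The contrast function is
\[
\ell_n(\theta)=\sum_{i=1}^n\Bigl\{m_i(\theta)^\top\Lambda(X_{t_{i-1}},\theta)\,m_i(\theta)+\log\det\Sigma(X_{t_{i-1}},\theta)\Bigr\},
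\]
and $\hat\theta_n=(\hat\beta_{1,n},\hat\beta_{2,n},\hat\beta_{3,n},\hat\sigma_n)$ denotes any measurable minimiser of $\ell_n$ over $\Theta$.

\subsection{Asymptotic Results}

The remaining conditions are also those of \citet{IBG}; see Remark~\ref{rem:cond} for their interpretation.
\begin{enumerate}[label=(C\arabic*),start=2]
\item\label{C2} The functions $b$ and $V$ are smooth in $x$. They and all their $x$-derivatives grow at most polynomially in $x$, uniformly in $\theta$.
\item\label{C3} Each function in \ref{C2} has three derivatives in $\theta$, which obey the same type of growth bound.
\item\label{C4} The process is ergodic, with an invariant law $\nu$ that has moments of every order. Thus $T^{-1}\int_0^Tf(X_t)\,dt\to\int f\,d\nu$ in probability for continuous $f$ of polynomial growth.
\item\label{C5} For every $p\ge1$, $\sup_{t\ge0}\E|X_t|^p<\infty$.
\item\label{C6} If $b(\cdot,\theta)=b(\cdot,\tp)$ and $a_3(\cdot,\sigma)=a_3(\cdot,\sigma^\dagger)$ hold $\nu$-a.e., then $\theta=\tp$.
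\end{enumerate}
Since $\Theta$ is a product, \ref{C6} says that each $b_k$ identifies $\beta_k$ and that $a_3$ identifies $\sigma$.

\begin{theorem}[Consistency]\label{thm:cons}
Under \ref{C1}--\ref{C6}, if $h\to0$ and $nh\to\infty$, then $\hat\theta_n\pto\tp$.
\end{theorem}

Let $(\kappa_1,\kappa_2,\kappa_3)=(720,12,1)$ and define $\Gamma=\diag(\Gamma^{\beta_1},\Gamma^{\beta_2},\Gamma^{\beta_3},\Gamma^\sigma)$ by
\[
\Gamma^{\beta_k}=\kappa_k\int(\partial_{\beta_k}b_k)^\top a_k^{-1}\,\partial_{\beta_k}b_k\,d\nu,\qquad
\Gamma^\sigma_{jl}=\frac12\int\tr\bigl(\partial_{\sigma_j}\Sigma\,\Lambda\,\partial_{\sigma_l}\Sigma\,\Lambda\bigr)\,d\nu,
\]
with the integrands evaluated at $\tp$.

\begin{theorem}[Asymptotic Normality]\label{thm:clt}
Under \ref{C1}--\ref{C6}, with $\Gamma$ invertible, if $nh\to\infty$ and $nh^2\to0$, then
\[
\begin{bmatrix}
\sqrt{n/h^3}\,(\hat\beta_{1,n}-\beta_1^\dagger)\\[2pt]
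\sqrt{n/h}\,(\hat\beta_{2,n}-\beta_2^\dagger)\\[2pt]
\sqrt{nh}\,(\hat\beta_{3,n}-\beta_3^\dagger)\\[2pt]
\sqrt n\,(\hat\sigma_n-\sigma^\dagger)
\end{bmatrix}
\ \Longrightarrow\ \mathcal N(0,\Gamma^{-1}).
\]
\end{theorem}

\noindent Both theorems are proved in Appendix~\ref{app:main}.

\begin{remark}\label{rem:cond}
We have made explicit three points that are implicit in \citet{IBG}. First, $\Gamma$ must be invertible for Theorem~\ref{thm:clt} to make sense. Second, if $\Theta$ is not convex, the bounds in \ref{C2}--\ref{C3} are understood on a neighbourhood of $\Theta$, so that they imply Lipschitz bounds on $\Theta$. Third, their identifiability condition is written for the diffusion coefficient and has to be read as a condition on $a_3=VV^\top$. Otherwise it would admit $V=(\cos\sigma,\sin\sigma)$, for which the law of $X$ does not depend on $\sigma$.
\end{remark}

\begin{remark}
The intermediate rates in \citet{IBG} are obtained by inverting limits of Hessian blocks, which requires $\Gamma^{\beta_1}$ and $\Gamma^{\beta_2}$ to be non-singular. This does not follow from \ref{C6}. For instance, replacing a scalar $\beta_1$ by $\beta_1^\dagger+(\beta_1-\beta_1^\dagger)^3$ preserves identifiability and gives $\Gamma^{\beta_1}=0$. Our proof of Theorem~\ref{thm:cons} makes no use of $\Gamma$.
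\end{remark}

\section{Conclusions and Future Directions}\label{sec:end}

The degenerate structure of \eqref{eq:sde} enters our proof only through Proposition~\ref{prop:U} and the moment estimates of Lemma~\ref{lem:inc}. The rest is a regression argument in which the four rates are the entries of a single scaling matrix. It is natural to try the same approach for longer chains of smooth components and for the corrected contrasts of \citet{IB}; we have not done so here. For chains with four or more blocks, the calculation in Remark~\ref{rem:bern} produces the Bernoulli polynomial of degree three, which is not orthogonal to that of degree one. One should therefore not expect the information matrix to remain block diagonal.

\appendix
\section*{Appendix}

\section{Preliminaries}\label{app:pre}

Conditions \ref{C1}--\ref{C6} are in force, with $h\to0$ and $nh\to\infty$.

\subsection{Notation}

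Inside a sum over $i$, functions of $x$ are evaluated at $X_{t_{i-1}}$. We write $\E_{i-1}=\E[\,\cdot\,|\mathcal F_{t_{i-1}}]$, $\|\cdot\|_p$ for the $L^p$-norm, and $|z|_M^2=z^\top Mz$. For random variables, $Z_i=O_L(h^r)$ means that $\|Z_i\|_p\le C_ph^r$ for every $p<\infty$, uniformly in $i$ and $n$. We set
\begin{gather*}
\xi_i=m_i(\tp),\qquad \Xi_i=\xi_i\xi_i^\top-\Sigma^\dagger(X_{t_{i-1}}),\qquad \eta_k=b_k^\dagger-b_k;\\
e=D^{-1}(\mu^\dagger-\mu),\qquad K=\tr(\Lambda\Sigma^\dagger)-N-\log\det(\Lambda\Sigma^\dagger).
\end{gather*}
The function $K$ is the sum of $\lambda-1-\log\lambda$ over the (positive) eigenvalues $\lambda$ of $\Lambda\Sigma^\dagger$. Hence $K\ge0$, with equality only if $\Sigma=\Sigma^\dagger$. Since $m_i(\theta)=\xi_i+e(X_{t_{i-1}},\theta)$, expanding the square gives
\begin{equation}\label{eq:master}
\ell_n(\theta)-\ell_n(\tp)=\sum_{i=1}^n\Bigl\{|e|_\Lambda^2+2e^\top\Lambda\xi_i+K+\tr\bigl[(\Lambda-\Lambda^\dagger)\,\Xi_i\bigr]\Bigr\}.
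\end{equation}
The class $\cP$ is closed under sums and products, and under reciprocals and logarithms of functions bounded below by a positive constant. By \ref{C2}, \ref{C3} and Proposition~\ref{prop:U}, it therefore contains $b$, $U$, $v$, $\tilde v$, $a_k^{-1}$, $\Sigma$, $\Lambda$, $K$ and their first two $\theta$-derivatives.

\subsection{Auxiliary Results}

The three lemmas below are of a standard type; the second corresponds to \citet[Lemma~8]{Kessler}.

\begin{lemma}\label{lem:inc}
We have $\xi_i=O_L(1)$, $\E_{i-1}\xi_i=O_L(h)$ and $\E_{i-1}\Xi_i=O_L(h)$. Moreover, $\xi_i=\xi_i^0+O_L(h^{1/2})$, where $\xi_i^0$ is $\mathcal F_{t_i}$-measurable and has law $\mathcal N(0,\Sigma^\dagger(X_{t_{i-1}}))$ given $\mathcal F_{t_{i-1}}$.
\end{lemma}

\begin{proof}
All coefficients are taken at $\tp$, and $t=t_{i-1}$. Let $\varphi$ be smooth, with derivatives of polynomial growth. It\^o's formula, the Burkholder--Davis--Gundy inequality and \ref{C5} give, uniformly in $s\in[t,t+h]$,
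\begin{equation}\label{eq:ito}
\varphi(X_s)-\varphi(X_t)=O_L(h^{1/2}),\qquad \E_{i-1}\varphi(X_s)-\varphi(X_t)=O_L(h).
\end{equation}
Put $Y_1=\cL b_1(X)$, $Y_2=b_2(X)$ and $Y_3=X_3$. As $b_1$ does not involve $x_3$, the process $Y_k$ is the time derivative of $X_k$ of order $3-k$. It satisfies $dY_k=\phi_k(X)\,ds+g_k(X)\,dW$ with $\phi_k=\cL^{3-k}b_k$. Taylor's formula with integral remainder reads
\[
X_{k,t+h}=X_{k,t}+\sum_{j=1}^{3-k}\frac{h^j}{j!}\,\cL^{j-1}b_k(X_t)+h^{3-k}\int_t^{t+h}w_k\bigl(\tfrac{s-t}h\bigr)\,dY_{k,s}.
\]
Since $\int_0^1w_k\,ds=1/(4-k)!$, we obtain $\xi_i=\zeta_i+\rho_i$, with blocks
\[
\zeta_{i,k}=\frac1{\sqrt h}\int_t^{t+h}w_k\bigl(\tfrac{s-t}h\bigr)g_k(X_s)\,dW_s,\qquad
\rho_{i,k}=\frac1{\sqrt h}\int_t^{t+h}w_k\bigl(\tfrac{s-t}h\bigr)\{\phi_k(X_s)-\phi_k(X_t)\}\,ds .
\]
Here $\zeta_i=O_L(1)$ and $\E_{i-1}\zeta_i=0$, while $\rho_i=O_L(h)$ by \eqref{eq:ito}. The It\^o isometry and \eqref{eq:ito}, applied to $g_kg_l^\top$, give $\E_{i-1}\zeta_i\zeta_i^\top=\Sigma^\dagger(X_t)+O_L(h)$. The first three claims follow. For the last one, define $\xi_i^0$ as $\zeta_i$ with $g_k(X_s)$ replaced by $g_k(X_t)$, and apply \eqref{eq:ito} to $g_k$.
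\end{proof}

\begin{lemma}\label{lem:erg}
If $f\in\cP$, then $\sup_{\theta\in\Theta}\bigl|\frac1n\sum_{i=1}^nf(X_{t_{i-1}},\theta)-\int f(x,\theta)\,\nu(dx)\bigr|\pto0$.
\end{lemma}

\begin{proof}
Fix $\theta$. By \eqref{eq:ito} with $\varphi(x)=x$, uniform continuity on compact sets and \ref{C5}, we have $\E|f(X_s,\theta)-f(X_{t_{i-1}},\theta)|\to0$ uniformly in $i$ and $s\in[t_{i-1},t_i]$. The average may thus be replaced by the time average over $[0,nh]$, to which \ref{C4} applies. The averages are Lipschitz in $\theta$, with a constant that is bounded in $L^1$. Convergence on finite nets of $\Theta$ therefore implies uniform convergence.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Z_i$ be a fixed entry of $\xi_i$ or $\Xi_i$, and let $r\ge0$ and $\varepsilon\in(0,1)$. Suppose that a continuous real function $f$ satisfies
\[
|f(x,\theta)|\le\alpha\langle x\rangle^r,\qquad |f(x,\theta)-f(x,\theta')|\le L\langle x\rangle^r|\theta-\theta'|
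\]
for $\theta,\theta'$ in a set $T\subset\Theta$, where $0<\alpha\le L$. Then, with $C$ independent of $f,T,\alpha,L$,
\[
\E\sup_{\theta\in T}\Bigl|\frac1n\sum_{i=1}^nf(X_{t_{i-1}},\theta)Z_i\Bigr|\le C\alpha\Bigl\{\frac{(L/\alpha)^\varepsilon}{\sqrt n}+h\Bigr\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inc}, the conditional means of the $Z_i$ contribute at most $C\alpha h$. It remains to bound $M(\theta)=n^{-1/2}\sum_if(X_{t_{i-1}},\theta)(Z_i-\E_{i-1}Z_i)$. With $p=2q/\varepsilon$, the inequalities of Burkholder and Minkowski give
\[
\|M(\theta)\|_p\le C\alpha,\qquad \|M(\theta)-M(\theta')\|_p\le CL|\theta-\theta'| .
\]
For $j\ge0$, take a net in $T$ of mesh $\delta_j=2^{-j}\alpha/L\le1$ with at most $C\delta_j^{-q}$ points, and let $\pi_j\theta$ be a point of the net nearest to $\theta$. By continuity,
\[
M(\theta)=M(\pi_0\theta)+\sum_{j\ge1}\{M(\pi_j\theta)-M(\pi_{j-1}\theta)\}.
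\]
As $\theta$ varies, the term of index $j\ge0$ ranges over at most $C\delta_j^{-2q}$ random variables, each of $L^p$-norm at most $CL\delta_j$. The maximum of $m$ variables has $L^p$-norm at most $m^{1/p}$ times the largest of their norms. Hence $\|\sup_T|M|\,\|_p\le CL\sum_{j\ge0}\delta_j^{1-\varepsilon}\le C\alpha(L/\alpha)^\varepsilon$.
\end{proof}

\section{Proof of Proposition \ref{prop:U}}\label{app:prop}

The fields $\tilde b$ and $b$ agree in their first two blocks, and $b_1$ does not involve $x_3$. Therefore
\[
F_j^0=(0,\,0,\,V^j),\qquad F_j^1=(0,\,-BV^j,\,*),\qquad F_j^2=(ABV^j,\,*,\,*).
\]
Taking $z$ supported on block $k$ in \ref{C1} gives $a_k\ge cI$.

Let $u_{kl}$ be the numerical factor in block $(k,l)$ of $U$, so that $U_{kl}g_l=u_{kl}g_k$. Block $(k,l)$ of the right-hand side of \eqref{eq:cov} is then $g_kg_l^\top$ multiplied by $\frac1{720}u_{k1}u_{l1}+\frac1{12}u_{k2}u_{l2}+u_{k3}u_{l3}$. This number equals $c_{kl}$. Indeed, the claim is immediate for $l=3$, and the other entries are
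\[
\tfrac1{720}+\tfrac1{48}+\tfrac1{36}=\tfrac1{20},\qquad
\tfrac1{24}+\tfrac1{12}=\tfrac18,\qquad
\tfrac1{12}+\tfrac14=\tfrac13 .
\]
The bound on $\det\Sigma$ follows because $\det U=1$.

Finally, $\cL b_1=Ab_2+(\partial_{x_1}b_1)b_1$, where the last term involves no parameter other than $\beta_1$. In particular $\partial_{x_3}\cL b_1=AB$. Since $\beta_3$ enters $\cL\varphi$ only through the term $(\partial_{x_3}\varphi)b_3$ when $\varphi$ is free of $\beta_3$, the functions $\cL^2b_1-ABb_3$ and $\cL b_2-Bb_3$ do not depend on $\beta_3$. Substitution in \eqref{eq:scheme} gives \eqref{eq:mean} with
\[
v=\bigl(\tfrac12(\partial_{x_1}b_1)b_1,\ 0,\ 0\bigr),\qquad
\tilde v=\bigl(\tfrac16(\cL^2b_1-ABb_3),\ \tfrac12(\cL b_2-Bb_3),\ 0\bigr). \tag*{$\square$}
\]

\section{Proof of Main Results}\label{app:main}

\subsection{Proof of Theorem \ref{thm:cons} -- Consistency}

In this subsection, $o_P(1)$ terms are uniform in $\theta\in\Theta$.

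\subsubsection*{Step 1. The parameters $\beta_1$, $\beta_2$ and $\sigma$}

Let $Q_i=|e|_\Lambda^2+2e^\top\Lambda\xi_i=|e+\xi_i|^2_\Lambda-|\xi_i|^2_\Lambda$ be the divergent part of the $i$-th term in \eqref{eq:master}. We damp it by the factor
\[
\tau=\bigl(1+h^{1/2}|e|_\Lambda^2\bigr)^{-1}\in(0,1].
\]
If $Q_i\ge0$, then $Q_i\ge\tau Q_i$. If $Q_i<0$, then $|e|_\Lambda\le2|\xi_i|_\Lambda$, so that $1-\tau\le4h^{1/2}|\xi_i|_\Lambda^2$, and also $Q_i\ge-|\xi_i|_\Lambda^2$. In both cases,
\begin{equation}\label{eq:damp}
Q_i\ \ge\ \tau|e|_\Lambda^2+2(\tau\Lambda e)^\top\xi_i-4h^{1/2}|\xi_i|_\Lambda^4 .
\end{equation}
We average the three terms on the right over $i$. The average of the last one is $o_P(1)$ by Lemma~\ref{lem:inc}. For the other two, we read off from \eqref{eq:scheme} that
\begin{equation}\label{eq:e}
e=\cO(h^{-3/2}),\qquad h^{3/2}e_1=\eta_1+\cO(h),\qquad h^{1/2}e_2=\eta_2+\cO(h).
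\end{equation}

Consider the middle term. Since $\tau|e|_\Lambda\le h^{-1/4}$, we have $|\tau\Lambda e|\le Ch^{-1/4}\langle x\rangle^C$. The map $s\mapsto(1+s)^{-1}$ is bounded and $1$-Lipschitz on $[0,\infty)$, so \eqref{eq:e} gives $\tau=\cO(h^{-5/2})$ and $\tau\Lambda e=\cO(h^{-4})$. We apply Lemma~\ref{lem:max} with $\alpha=Ch^{-1/4}$, $L=Ch^{-4}$ and $\varepsilon=1/15$, and obtain
\[
\E\sup_{\theta\in\Theta}\Bigl|\frac1n\sum_{i=1}^n(\tau\Lambda e)^\top\xi_i\Bigr|\le C\bigl\{(nh)^{-1/2}+h^{3/4}\bigr\}\to0 .
\]

For the first term, let $\psi(s)=s/(1+s)$ and $R=(|\eta_1|^2+|\eta_2|^2)/\tr\Sigma\in\cP$. By \eqref{eq:e} and $h\le1$,
\[
|e|_\Lambda^2\ \ge\ \frac{h^3|e_1|^2+h|e_2|^2}{\tr\Sigma}=R+\cO(h).
\]
As $\psi$ is increasing and $1$-Lipschitz on $[0,\infty)$, it follows that $\tau|e|_\Lambda^2\ge\psi(|e|_\Lambda^2)\ge\psi(R)-Ch\langle x\rangle^C$.

The average of the trace term in \eqref{eq:master} is $o_P(1)$, by Lemma~\ref{lem:max} with $\alpha=L=C$. Combining these bounds with Lemma~\ref{lem:erg}, we arrive at
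\[
\frac{\ell_n(\theta)-\ell_n(\tp)}n\ \ge\ \mathcal Y(\theta)+o_P(1),\qquad
\mathcal Y(\theta)=\int\{\psi(R)+K\}\,d\nu\ \ge0 .
\]
The left-hand side is non-positive at $\hat\theta_n$, so $\mathcal Y(\hat\theta_n)\pto0$. The function $\mathcal Y$ is continuous. If $\mathcal Y(\theta)=0$, then $\nu$-a.e.\ we have $\eta_1=0$, $\eta_2=0$ and $\Sigma=\Sigma^\dagger$, hence also $a_3=a_3^\dagger$. By \ref{C6} and compactness of $\Theta$, we conclude that $(\hat\beta_{1,n},\hat\beta_{2,n},\hat\sigma_n)\pto(\beta_1^\dagger,\beta_2^\dagger,\sigma^\dagger)$.

\subsubsection*{Step 2. The parameter $\beta_3$}

For $\theta\in\Theta$, let $\theta'=(\beta_1,\beta_2,\beta_3^\dagger,\sigma)\in\Theta$. The matrices $\Sigma$ and $U$ are the same at $\theta$ and $\theta'$, and \eqref{eq:mean} gives $m_i(\theta)=m_i(\theta')+h^{1/2}U_3\eta_3$. The last block column of $\Sigma$ is $U_3a_3$, so $U_3^\top\Lambda=[\,0\ \ 0\ \ a_3^{-1}\,]$. Also, the last block of $m_i(\theta')$ is $\xi_{i,3}$, whatever the values of $\beta_1,\beta_2,\sigma$. We thus have the exact identity
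\[
\frac{\ell_n(\theta)-\ell_n(\theta')}{nh}
=\frac1n\sum_{i=1}^n\eta_3^\top a_3^{-1}\eta_3+\frac2{n\sqrt h}\sum_{i=1}^n\eta_3^\top a_3^{-1}\xi_{i,3}.
\]
By Lemma~\ref{lem:max} with $\alpha=L=C$, the last term is uniformly of order $(nh)^{-1/2}+h^{1/2}$ in probability. By Lemma~\ref{lem:erg}, the right-hand side is therefore $\mathcal Y_3(\theta)+o_P(1)$, where $\mathcal Y_3(\theta)=\int\eta_3^\top a_3^{-1}\eta_3\,d\nu$. This function is continuous and non-negative, and by \ref{C6} it vanishes only if $\beta_3=\beta_3^\dagger$. The left-hand side is non-positive at $\hat\theta_n$, so $\hat\beta_{3,n}\pto\beta_3^\dagger$ as in Step~1. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:clt} -- Asymptotic Normality}

Let $H=\diag(h^{3/2}I,\,h^{1/2}I,\,h^{-1/2}I,\,I)$, with blocks matching $(\beta_1,\beta_2,\beta_3,\sigma)$, and associate with $\theta$ the local parameter
\[
u=\sqrt n\,H^{-1}(\theta-\tp).
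\]
The vector in Theorem~\ref{thm:clt} is the value $\hat u_n$ of $u$ at $\hat\theta_n$. We work on a closed ball $\mathbb B\subset\Theta$ centred at $\tp$, and the symbol $\cO$ now refers to $\mathbb B$.

\subsubsection*{Step 1. A quadratic representation of the contrast}

We differentiate \eqref{eq:mean} in $\beta_l$ and multiply by the corresponding entry $h^{5/2-l}$ of $H$. The terms with $k<l$ vanish, the term $k=l$ gives $U_l\,\partial_{\beta_l}b_l$, and everything else is $\cO(h)$. The parameter $\sigma$ appears only in $h^{1/2}\tilde v$. Hence
\begin{equation}\label{eq:J}
D^{-1}(\partial_\theta\mu)H=J+\cO(h^{1/2}),\qquad
J=\bigl[\,U\diag(\partial_{\beta_1}b_1,\partial_{\beta_2}b_2,\partial_{\beta_3}b_3)\ \ \ 0\,\bigr].
\end{equation}
Also, $\partial_jK=\tr[\partial_j\Lambda\,(\Sigma^\dagger-\Sigma)]$. At $\tp$ we therefore have $K=0$, $\partial_jK=0$ and $\partial_j\partial_lK=\tr(\partial_j\Sigma\,\Lambda\,\partial_l\Sigma\,\Lambda)$. With $\theta_s=\tp+s(\theta-\tp)$, define
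\begin{gather*}
\bar J=\int_0^1D^{-1}\partial_\theta\mu(x,\theta_s)H\,ds,\qquad
\bar\Lambda_j=H_{jj}\int_0^1\partial_j\Lambda(x,\theta_s)\,ds,\\
\bar K=\int_0^1(1-s)\,H\,\partial_\theta^2K(x,\theta_s)\,H\,ds .
\end{gather*}
Taylor's formula gives $e=-n^{-1/2}\bar Ju$, $\ \Lambda-\Lambda^\dagger=n^{-1/2}\sum_ju_j\bar\Lambda_j$ and $K=n^{-1}u^\top\bar Ku$. So \eqref{eq:master} becomes, with no remainder,
\begin{equation}\label{eq:quad}
\ell_n(\theta)-\ell_n(\tp)=u^\top\Gamma_n(\theta)\,u-2u^\top S_n(\theta),\qquad\theta\in\mathbb B,
\end{equation}
where
\[
\Gamma_n(\theta)=\frac1n\sum_{i=1}^n\bigl(\bar J^\top\Lambda\bar J+\bar K\bigr),\qquad
[S_n(\theta)]_j=\frac1{\sqrt n}\sum_{i=1}^n\Bigl\{[\bar J^\top\Lambda\xi_i]_j-\tfrac12\tr(\bar\Lambda_j\Xi_i)\Bigr\}.
\]

\subsubsection*{Step 2. Limits of the coefficients}

The only unbounded entries of $H$ belong to $\beta_3$, on which $\Lambda$ and $K$ do not depend. Together with \eqref{eq:J}, this shows that $\bar J$, $\bar\Lambda_j$ and $\bar K$ are $\cO(1)$. Let $\chi_j=1$ if $\theta_j$ is a coordinate of $\sigma$, and $\chi_j=0$ otherwise. At $\theta=\tp$, up to errors $\cO(h^{1/2})$, the three functions equal
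\[
J^\dagger,\qquad \chi_j(\partial_j\Lambda)^\dagger,\qquad
K^\circ=\Bigl(\tfrac12\chi_j\chi_l\tr(\partial_j\Sigma\,\Lambda\,\partial_l\Sigma\,\Lambda)^\dagger\Bigr)_{j,l}.
\]
Accordingly, we set
\begin{gather*}
\gamma(x)=(J^\top\Lambda J)^\dagger+K^\circ,\qquad
s_j(x,z)=[(J^\top\Lambda)^\dagger z]_j-\tfrac12\chi_j\tr\bigl[(\partial_j\Lambda)^\dagger(zz^\top-\Sigma^\dagger)\bigr],\\
S_n^\circ=\frac1{\sqrt n}\sum_{i=1}^ns(X_{t_{i-1}},\xi_i).
\end{gather*}
By \eqref{eq:cov} and \eqref{eq:J}, the matrix $U$ cancels in $J^\top\Lambda J$. What remains is block diagonal, with blocks $\kappa_k(\partial_{\beta_k}b_k)^\top a_k^{-1}\partial_{\beta_k}b_k$ and a zero block for $\sigma$. Thus $\int\gamma\,d\nu=\Gamma$.

We claim that, for any random $\theta_n\in\mathbb B$ with $\theta_n\pto\tp$,
\begin{equation}\label{eq:lim}
\Gamma_n(\theta_n)\pto\Gamma,\qquad S_n(\theta_n)-S_n^\circ\pto0,\qquad S_n^\circ\Longrightarrow\mathcal N(0,\Gamma).
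\end{equation}
Choose $\delta_n\to0$ such that $\theta_n$ lies in $T_n=\{\theta\in\mathbb B:|\theta-\tp|\le\delta_n\}$ with probability tending to one, and let $\alpha_n=\delta_n+h^{1/2}$. On $T_n$, the summand of $\Gamma_n$ differs from $\gamma$ by at most $C\alpha_n\langle x\rangle^C$, so the first limit follows from Lemma~\ref{lem:erg}. Likewise, the coefficients of $n^{-1/2}\xi_i$ and $n^{-1/2}\Xi_i$ in $S_n(\theta)-S_n^\circ$ are $\cO(1)$ and are bounded on $T_n$ by $C\alpha_n\langle x\rangle^C$. For large $n$, Lemma~\ref{lem:max} with $\alpha=C\alpha_n$, $L=C$ and $\varepsilon=1/2$ gives the second limit:
\[
\E\sup_{\theta\in T_n}|S_n(\theta)-S_n^\circ|\le C\bigl(\alpha_n^{1/2}+\alpha_n\sqrt n\,h\bigr)\to0 .
\]

For the third limit, put $G_i=s(X_{t_{i-1}},\xi_i^0)=O_L(1)$. If $z\sim\mathcal N(0,\Sigma)$, then odd moments of $z$ vanish, and $\mathrm{Cov}(z^\top Pz,\,z^\top P'z)=2\tr(P\Sigma P'\Sigma)$ for symmetric $P,P'$. Using $\partial_j\Lambda=-\Lambda\,\partial_j\Sigma\,\Lambda$, we get
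\[
\E_{i-1}G_i=0,\qquad \E_{i-1}G_iG_i^\top=\gamma(X_{t_{i-1}}).
\]
By Lemma~\ref{lem:inc}, the difference $s(X_{t_{i-1}},\xi_i)-G_i$ is $O_L(h^{1/2})$ and has conditional mean $O_L(h)$. Orthogonality of martingale differences then yields
\[
\Bigl\|S_n^\circ-\frac1{\sqrt n}\sum_{i=1}^nG_i\Bigr\|_2\le C\bigl(h^{1/2}+\sqrt n\,h\bigr)\to0 .
\]
We now use the martingale central limit theorem \citep[Corollary~3.1 and the remarks after it, with the Cram\'er--Wold device]{HH}. It states that the row sums of a martingale difference array converge in law to $\mathcal N(0,\Gamma)$ if the sum of the conditional covariances tends in probability to the constant matrix $\Gamma$ and the sum of the fourth moments tends to zero. For the array $n^{-1/2}G_i$, the first condition holds by Lemma~\ref{lem:erg}, and the fourth moments sum to at most $C/n$. This proves \eqref{eq:lim}.

\subsubsection*{Step 3. Comparison of minimisers}

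Let $u_n^*=\Gamma^{-1}S_n^\circ$, which is bounded in probability, and let $\theta_n^*=\tp+n^{-1/2}Hu_n^*$. Then $\theta_n^*\pto\tp$ because $nh\to\infty$, and $\hat\theta_n\pto\tp$ by Theorem~\ref{thm:cons}. Both points lie in $\mathbb B$ with probability tending to one. At each of them, \eqref{eq:quad} and \eqref{eq:lim} give
\[
\ell_n(\theta)-\ell_n(\tp)=|u-u_n^*|_\Gamma^2-|u_n^*|_\Gamma^2+o_P(1)\,(1+|u|^2).
\]
The inequality $\ell_n(\hat\theta_n)\le\ell_n(\theta_n^*)$ therefore implies
\[
|\hat u_n-u_n^*|_\Gamma^2\le o_P(1)\,\bigl(1+|\hat u_n-u_n^*|^2\bigr).
\]
Since $\Gamma$ is positive definite, $\hat u_n-u_n^*\pto0$. Hence $\hat u_n=\Gamma^{-1}S_n^\circ+o_P(1)\Longrightarrow\mathcal N(0,\Gamma^{-1})$. \hfill$\square$

\end{document}
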